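\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\SL}{\mathrm{SL}_2(\C)}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The Gauss-Bonnet Formula for Stationary Surfaces and its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider complete spacelike surfaces of zero mean curvature and finite total curvature in the Lorentz space $\R^4_1$, whose Gauss maps may have essential singularities. Each end enters the Gauss-Bonnet formula through two real numbers, and we determine exactly which numbers occur. For non-flat surfaces of any given conformal type $M$, the total Gauss curvature takes every value in $(-\infty,-2\pi|\chi(M)|]$ and no other, while the total normal curvature is arbitrary. Thus the quantization known for algebraic surfaces fails completely. We also show that the Gauss curvature can be integrable when the normal curvature is not. This answers questions of Liu, Ma, Wang and Wang, and disproves a conjecture of Ma and Wang.
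\end{abstract}

\maketitle

\section{Introduction}

In Euclidean space, finite total curvature tends to be quantized. For complete minimal surfaces this goes back to Chern and Osserman \cite{co}, and the formula of Jorge and Meeks \cite{jm} accounts for it end by end. White \cite{wh} proved quantization for all complete surfaces with square integrable second fundamental form. Connor, Li and Weber \cite{clw} proved it for harmonic immersions with meromorphic data. Their ends need not have limit tangent planes, so they evaluate the total geodesic curvature of shrinking coordinate circles directly, by a blow-up.

In this paper, we will study quantization for \emph{stationary surfaces}, that is, to oriented spacelike surfaces of zero mean curvature in $\R^4_1$. These are again harmonic immersions. Their global theory is due to Liu, Ma, Wang and Wang \cite{lmww}, building on \cite{ap}. Such a surface has a Gauss curvature $K$ and a normal curvature $K^\perp$, and is said to have \emph{finite total curvature} if
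\[
\int_M |K+iK^\perp|\,dA<\infty\ .
\]
It is \emph{algebraic} if its Weierstrass data are meromorphic on a compactification of $M$. For complete algebraic surfaces of finite total curvature it is proved in \cite{lmww} that $\int K\,dA\in4\pi\Z$ and $\int K^\perp dA=0$.

The same paper shows that finite total curvature does not force a surface to be algebraic, and raises the following problems \cite[\S2 and \S9]{lmww}. The first is to attach an index to an end with an essential singularity and to find the corresponding Gauss-Bonnet formula; the authors point out that their non-algebraic examples, surprisingly, still have quantized total curvature. The second is whether finite total curvature restricts the type of the essential singularities. The third is whether integrability of $K$ alone implies finite total curvature. In addition, Ma and Wang \cite{mw} classified the algebraic surfaces with $\int K\,dA=-4\pi$ and conjectured that there are no non-algebraic ones. Our aim is to settle these questions.

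We begin with some notation. The inner product of $\R^4_1$ is $\langle x,x\rangle=x_1^2+x_2^2+x_3^2-x_4^2$. All surfaces are connected, and all immersions of Riemann surfaces into $\R^4_1$ are conformal. A stationary immersion $x:M\to\R^4_1$ can be written as
\[
x=2\re\int\big(\phi+\psi,\,-i(\phi-\psi),\,1-\phi\psi,\,1+\phi\psi\big)\,dh
\]
with meromorphic \emph{Gauss maps} $\phi,\psi$ and a holomorphic 1-form $dh$. It carries the holomorphic quartic differential
\[
Q=\langle x_{zz},x_{zz}\rangle\,dz^4=4\,d\phi\,d\psi\,dh^2\ .
\]

If $x$ is complete with finite total curvature, then $M=\overline M-\{p_1,\dots,p_k\}$ for a compact Riemann surface $\overline M$, by Huber's theorem. Let $\zeta_j$ be a coordinate centered at $p_j$. Following \cite{clw}, we measure the end $p_j$ along the circles $|\zeta_j|=r$, oriented counterclockwise. Besides its total geodesic curvature, such a circle has a second invariant. Parallel transport around it acts on the Lorentzian normal plane by a boost, whose parameter we denote by $\nu_j(r)$; see \eqref{eqn:nu} for the sign.

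\begin{definition}
The \emph{type} of the end $p_j$ is the pair of real numbers $(d_j,\tau_j)$ given by
\[
-2\pi d_j=\lim_{r\to0}\int_{|\zeta_j|=r}\kappa_g\,ds\ ,\qquad 2\pi\tau_j=\lim_{r\to0}\nu_j(r)\ .
\]
\end{definition}

\begin{example}
The first non-algebraic examples in \cite{lmww} are defined on $\C-\{0\}$ by
\[
\phi=z^me^{sz},\qquad\psi=-z^{-m}e^{sz},\qquad dh=e^{-sz}dz\ ,
\]
with an integer $m\ge2$ and $0<s<\pi/2$. The metric is comparable to $|z|^{-m}|dz|$ at $0$ and to $|z|^m|dz|$ at $\infty$. So the ends have $d=m-1$ and $d=m+1$, and the total Gauss curvature is $-4\pi m$. Although the Gauss maps have no limit at $\infty$, the differential $Q=4(m^2z^{-2}-s^2)\,dz^4$ is rational.
\end{example}

The last observation holds in general, and takes the place of Osserman's theorem:

\begin{theorem}\label{thm:gb}
Let $x:M\to\R^4_1$ be a complete non-flat stationary immersion of finite total curvature. Then each end has a well-defined type, with $d_j\ge0$, and
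\begin{equation}\label{eqn:gb}
\int_MK\,dA=2\pi\Big(\chi(M)-\sum_{j=1}^kd_j\Big)\ ,\qquad\int_MK^\perp dA=2\pi\sum_{j=1}^k\tau_j\ .
\end{equation}
The differential $Q$ is nonzero and meromorphic on $\overline M$, with pole order at most $2d_j+4$ at $p_j$. If $M=\C$, then $d_1\ge2$.
\end{theorem}

The first formula in \eqref{eqn:gb} and the inequality $d_j\ge0$ are intrinsic and classical. Our main result says that the theorem lists all restrictions on the types.

\begin{theorem}\label{thm:main}
Let $M=\overline M-\{p_1,\dots,p_k\}$ with $\overline M$ compact and $k\ge1$. Let $d_j\ge0$ and $\tau_j$ be real numbers, with $d_1\ge2$ if $M=\C$. Then there is a complete non-flat stationary immersion $x:M\to\R^4_1$ of finite total curvature whose end $p_j$ has type $(d_j,\tau_j)$ for each $j$. Moreover:
\begin{enumerate}
\item $Q$ can be prescribed as any nonzero meromorphic quartic differential on $\overline M$ that is holomorphic on $M$ and has pole order at most $2d_j+4$ at $p_j$.
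\item Choose the coordinates $\zeta_j$ so that the disks $|\zeta_j|\le1$ are disjoint and contain no zero of $Q|_M$, and let $1>r_1>r_2>\cdots\to0$. Then we can arrange that $x$, $\phi$ and $\psi$ are constant on the set of all points $\zeta_j=r_l$.
\end{enumerate}
\end{theorem}

\begin{corollary}
For complete non-flat stationary immersions of $M=\overline M-\{p_1,\dots,p_k\}$ with finite total curvature, the set of pairs $\big(\int K\,dA,\int K^\perp dA\big)$ is precisely
\[
\big(-\infty,-2\pi|\chi(M)|\,\big]\times\R\ .
\]
\end{corollary}

This is immediate from the two theorems, since $\C$ is the only such $M$ with $\chi(M)>0$. By (2), the Gauss maps can have essential singularities at all ends. As $r_l$ may decrease as slowly as we please, their Nevanlinna characteristics obey no growth bound at all. Taking $M=\C$, $d_1=3$ and $\tau_1=0$ gives a non-algebraic surface with $\int K\,dA=-4\pi$, which disproves the conjecture in \cite{mw}. The surfaces in (2) are not proper. We do not address whether quantization is restored by assuming properness.

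The third problem also has a negative answer:

\begin{theorem}\label{thm:normal}
Let $M$ be as in Theorem \ref{thm:main}, and let $d_j\ge0$ be arbitrary. Then there is a complete stationary immersion of $M$ with
\[
\int_M|K|\,dA<\infty\ ,\qquad\int_MK\,dA=2\pi\Big(\chi(M)-\sum_jd_j\Big)\ ,\qquad\int_M|K^\perp|\,dA=\infty\ .
\]
\end{theorem}

Here is the reason for this flexibility. Write $Q=q\,dz^4$. A stationary surface is locally described by a complex solution $u$ of the Liouville equation
\begin{equation}\label{eqn:liouville}
\Delta u=4q\,e^{2i\im H-2u}\ ,
\end{equation}
where $H$ is holomorphic and $e^{\re u}|dz|$ is the metric. Finite total curvature is a condition on the modulus of the right hand side, which does not involve $H$. By Runge's theorem, the factor $e^{2i\im H}$ can be made to alternate rapidly between four prescribed phases, and on average it then imitates any function of small modulus. Hence we can follow a model metric in the $C^1$ sense, with an error that decays as fast as we like. This is all that the geodesic curvature of the circles can detect.

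Several ingredients have well known sources. Averaging rapidly alternating values is the principle of convex integration \cite{gr}. Runge approximation on many small sets was used for minimal surfaces by Jorge and Xavier \cite{jx}. Solving period problems along curves before applying Mergelyan's theorem is the method of Alarc\'on and Forstneri\v c \cite{af}. The local description of complex solutions of Liouville's equation is classical, see for instance \cite[\S3]{hmw}.

The paper is arranged as follows.

In section \ref{sec:total}, we express the curvatures in terms of spinors, and recover a surface from a solution of \eqref{eqn:liouville}.

In section \ref{sec:blowup}, we blow up an end and prove Theorem \ref{thm:gb}.

In section \ref{sec:model}, we state an approximation result and deduce Theorems \ref{thm:main} and \ref{thm:normal} from it.

The approximation result is proved in section \ref{sec:fixed} by a fixed point argument. This needs one estimate for the periods and one for the phases, which are supplied in sections \ref{sec:period} and \ref{sec:phase}.

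\section{Total Curvature for Surfaces in $\R^4_1$}\label{sec:total}

In this section, we put the formulas of \cite[\S2]{lmww} into spinor form.

Every open Riemann surface $M$ admits a holomorphic immersion $z:M\to\C$ \cite{gn}. We fix one and use it as a local coordinate everywhere. The symbols $\Delta$, $\nabla$ and $d\mu$ refer to the flat metric $|dz|^2$. We identify $\R^4_1$ with the Hermitian matrices by
\[
x=\begin{pmatrix}x_4-x_3&x_1+ix_2\\x_1-ix_2&x_4+x_3\end{pmatrix}\ ,\qquad\langle x,x\rangle=-\det x\ .
\]
Then $\SL$ acts isometrically by $x\mapsto gxg^*$. This action is transitive on the spacelike vectors of any given length. For $a,c\in\C^2$ we write $[a,c]=a_1c_2-a_2c_1$.

If $x$ is stationary, then $x_z$ is a holomorphic matrix of rank one. Holomorphic line bundles on $M$ are trivial, so $x_z=ab^T$ with holomorphic $a,b:M\to\C^2-\{0\}$. In these terms $\phi=a_1/a_2$, $\psi=b_1/b_2$ and $2\,dh=a_2b_2\,dz$. Put
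\[
c=\bar b\ ,\qquad F=[a,c]\ ,\qquad W_1=[a,a_z]\ ,\qquad W_2=[b,b_z]\ .
\]

\begin{lemma}\label{lemma:curv}
We have $ds=|F||dz|$, $q=W_1W_2$, and
\begin{equation}\label{eqn:curv}
(-K+iK^\perp)\,dA=\Delta\log F\,d\mu=\frac{4W_1\overline{W_2}}{F^2}\,d\mu\ .
\end{equation}
In particular, $|K+iK^\perp|\,dA=4|q||F|^{-2}d\mu$. The surface is flat if and only if $Q\equiv0$.
\end{lemma}

\begin{proof}
With the matrix $P=(a,c)$ of determinant $F$,
\[
dx=ac^*dz+ca^*d\bar z=P\begin{pmatrix}0&dz\\d\bar z&0\end{pmatrix}P^*\ .
\]
This gives the metric, and hence $-K\,dA=\Delta\log|F|\,d\mu$. Next, $q=-\det(a_zb^T+ab_z^T)=W_1W_2$.

The vector $n=aa^*/|F|$ is a null normal. From $a_z=(F_za+W_1c)/F$ we find that the normal component of $dn$ is $-(*d\arg F)\,n$. Therefore $K^\perp dA=\Delta\arg F\,d\mu$, with the sign convention of \cite{lmww}. The second equality in \eqref{eqn:curv} is the Pl\"ucker identity
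\[
[a,c][a_z,c_{\bar z}]-[a_z,c][a,c_{\bar z}]=[a,a_z][c,c_{\bar z}]\ .
\]

If $Q\equiv0$, then $K\equiv0$. Conversely, suppose $K\equiv0$. Where $q\ne0$, the function $W_1\overline{W_2}F^{-2}$ has locally constant argument. So $\arg F$ is harmonic there and $K^\perp=0$, which contradicts $q\ne0$.
\end{proof}

The proof shows that the boost parameter of a circle is
\begin{equation}\label{eqn:nu}
\nu_j(r)=-\int_{|\zeta_j|=r}*d\arg F\ .
\end{equation}
For a metric $e^v|d\zeta|$ and $\zeta=re^{it}$ we also have
\begin{equation}\label{eqn:kappa}
\int_{|\zeta|=r}\kappa_g\,ds=\int_0^{2\pi}(1+rv_r)\,dt\ .
\end{equation}
Let $M(r)$ be the complement in $M$ of the disks $|\zeta_j|<r$. The theorems of Gauss-Bonnet and Stokes give
\begin{equation}\label{eqn:stokes}
\int_{M(r)}K\,dA=2\pi\chi(M)+\sum_j\int_{|\zeta_j|=r}\kappa_g\,ds\ ,\qquad\int_{M(r)}K^\perp dA=\sum_j\nu_j(r)\ .
\end{equation}
Applied to annuli, the same theorems show that $d_j$ exists and is independent of the coordinate when $K$ is integrable. The same holds for $\tau_j$ when $K^\perp$ is integrable.

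To go back from $F=e^u$ to the surface, consider for $U\in\SL$ and $x\in\R^4_1$ the system
\begin{equation}\label{eqn:frame}
\begin{split}
dU&=U\begin{pmatrix}\frac12(u_zdz-u_{\bar z}d\bar z)&-e^{-\bar H-u}d\bar z\\[2pt] qe^{H-u}dz&-\frac12(u_zdz-u_{\bar z}d\bar z)\end{pmatrix}\ ,\\
dx&=e^{\re u}\,U\begin{pmatrix}0&dz\\d\bar z&0\end{pmatrix}U^*\ .
\end{split}
\end{equation}

\begin{lemma}\label{lemma:frame}
Let $q$ and $H$ be holomorphic on $M$, and let $u:M\to\C$ be a smooth solution of \eqref{eqn:liouville}. Then \eqref{eqn:frame} is integrable on the universal cover. For any solution, $x$ is a stationary immersion with spinors $(a,c)=e^{u/2}U$, with $F=e^u$, and with $Q=q\,dz^4$.
\end{lemma}

\begin{proof}
Put $W_1=qe^H$ and $W_2=e^{-H}$. For the columns of $e^{u/2}U$, the first equation reads
\[
a_z=u_za+W_1e^{-u}c\ ,\qquad a_{\bar z}=0\ ,\qquad c_z=0\ ,\qquad c_{\bar z}=u_{\bar z}c-\overline{W_2}e^{-u}a\ .
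\]
Both compatibility conditions reduce to $u_{z\bar z}=W_1\overline{W_2}e^{-2u}$, which is \eqref{eqn:liouville}. The second equation becomes $dx=ac^*dz+ca^*d\bar z$, and this form is closed because $ac^*$ is holomorphic. Finally, $[a,c]=e^u$, $[a,a_z]=W_1$ and $[c,c_{\bar z}]=\overline{W_2}$.
\end{proof}

\section{The Blow-Up Argument}\label{sec:blowup}

In this section, we prove Theorem \ref{thm:gb}. We use Huber's theorem in the following form \cite{hu1,hu2}, see also \cite[\S1]{ht}.

\begin{theorem}[Huber]
An open Riemann surface with a complete conformal metric of integrable Gauss curvature is a compact Riemann surface with finitely many punctures. If the metric is $e^v|d\zeta|$ on a punctured coordinate disk $0<|\zeta|\le\frac12$, then
\begin{equation}\label{eqn:huber}
v(\zeta)=-(1+d)\log|\zeta|+v_1(\zeta)+\frac1{2\pi}\int_{0<|\xi|<1/2}\log|\zeta-\xi|\,\Delta v(\xi)\,d\mu(\xi)\ ,
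\end{equation}
where $d\ge0$ and $v_1$ is harmonic in the full disk $|\zeta|<\frac12$.
\end{theorem}

Here and in the rest of this section, $\Delta$, $d\mu$ and $q$ are taken in the coordinate $\zeta$. By \eqref{eqn:kappa} and \eqref{eqn:huber}, the circle $|\zeta|=r$ has total geodesic curvature
\[
-2\pi d+\int_{0<|\xi|<r}\Delta v\,d\mu\ .
\]
So $d$ is the first entry of the type, and \eqref{eqn:stokes} yields \eqref{eqn:gb}.

To control $Q$, we rescale the end to the fixed annulus $\mathcal A=\{\frac12<|\zeta|<2\}$.

\begin{lemma}\label{lemma:blowup}
As $r\to0$, the functions $v(r\zeta)/\log(1/r)$ converge to the constant $1+d$ in $L^1(\mathcal A)$.
\end{lemma}

\begin{proof}
Only the last term of \eqref{eqn:huber} needs attention. For $r<1/8$ and $|\xi|<1/2$ put
\[
I_r(\xi)=\frac1{\log(1/r)}\int_{\mathcal A}\big|\log|r\zeta-\xi|\big|\,d\mu(\zeta)\ .
\]
If $|\xi|\ge4r$, then $2r\le|r\zeta-\xi|\le1$. Otherwise we write $\log|r\zeta-\xi|=\log r+\log|\zeta-\xi/r|$, where $|\xi/r|<4$. In both cases $I_r(\xi)$ is bounded by an absolute constant. Also $I_r(\xi)\to0$ for each $\xi\ne0$. As $\Delta v$ is integrable, dominated convergence gives $\int I_r|\Delta v|\,d\mu\to0$.
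\end{proof}

\begin{proposition}
The differential $Q$ is meromorphic at the puncture, with pole order at most $2d+4$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:curv}, $|q|e^{-2v}$ is integrable. Let $|\zeta_0|=1$, and let $\operatorname{avg}$ denote the mean over the disk $|\zeta-\zeta_0|<\frac12$, which lies in $\mathcal A$. Subharmonicity of $\log|q|$ and Jensen's inequality give
\begin{align*}
\log|q(r\zeta_0)|&\le2\operatorname{avg}v(r\zeta)+\log\operatorname{avg}\big(|q|e^{-2v}\big)(r\zeta)\\
&\le\big(2(1+d)+o(1)\big)\log(1/r)+\log(Cr^{-2})\ ,
\end{align*}
uniformly in $\zeta_0$. Hence $|q(\zeta)|\le|\zeta|^{-2d-4-o(1)}$, and the claim follows.
\end{proof}

Since the surface is not flat, $Q\not\equiv0$. If $M=\C$, then $Q$ is a nonzero polynomial times $dz^4$, so its pole at $\infty$ has order at least $8$. Thus $d_1\ge2$, and Theorem \ref{thm:gb} is proved.

\section{Model Ends}\label{sec:model}

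From now on, $M=\overline M-\{p_1,\dots,p_k\}$, and $Q=q\,dz^4$ is a nonzero meromorphic quartic differential on $\overline M$ that is holomorphic on $M$. We denote its finite zero set in $M$ by $Z$. The coordinates $\zeta_j$ and the radii $r_l$ are as in Theorem \ref{thm:main}\,(2). Both existence theorems will follow from:

\begin{proposition}\label{prop:approx}
Let $u_0:M\to\C$ be smooth with
\begin{equation}\label{eqn:sub}
|\Delta u_0|\le|q|\,e^{-2\re u_0}\ ,
\end{equation}
and let $\epsilon_0$ be a positive continuous function on $M$. Then there is a stationary immersion $x:M\to\R^4_1$ with quartic differential $Q$, and with spinors for which $F=e^u$, such that
\[
|u-u_0|+|\nabla(u-u_0)|\le\epsilon_0\ .
\]
The maps $x$, $\phi$, $\psi$ are constant on the set of points $\zeta_j=r_l$. If $u_0$ is real, we can also achieve
\begin{equation}\label{eqn:L1}
\int_M|\Delta(\re u-u_0)|\,d\mu<\infty\ .
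\end{equation}
\end{proposition}

We prescribe $u_0$ through the metric $ds_0=e^{\re u_0}|dz|$ and the function $\im u_0$. After multiplication by $d\mu$, both sides of \eqref{eqn:sub} can be computed from these data in any conformal coordinate.

Given $d_j\ge0$, $\tau_j\in\R$ and $\sigma_j\in\{0,1\}$, use a partition of unity to choose $u_0$ so that $\Delta u_0=0$ near $Z$ and so that, near $p_j$,
\begin{equation}\label{eqn:model}
ds_0=|\zeta_j|^{-1-d_j}\Big(\log\frac1{|\zeta_j|}\Big)^{\sigma_j}|d\zeta_j|\ ,\qquad\im u_0=-\tau_j\log|\zeta_j|\ .
\end{equation}
We will verify in each case that the ratio of the left side of \eqref{eqn:sub} to the right side is bounded near the punctures. It is then bounded on $M$, and \eqref{eqn:sub} holds once we subtract a large real constant from $u_0$.

We then apply Proposition \ref{prop:approx} with $\epsilon_0\le1$ so small that $u-u_0$ has bounded gradient in each coordinate $\zeta_j$. The metric of $x$ is comparable to $ds_0$ and hence complete. Replacing $u_0$ by $u$ changes the integrals \eqref{eqn:nu} and \eqref{eqn:kappa} by $O(r)$. Therefore
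\begin{equation}\label{eqn:limits}
\int_{|\zeta_j|=r}\kappa_g\,ds=-2\pi d_j-\frac{2\pi\sigma_j}{\log(1/r)}+O(r)\ ,\qquad\nu_j(r)=2\pi\tau_j+O(r)\ .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g$ be the genus of $\overline M$. The differentials allowed in (1) are the nonzero sections of a line bundle of degree
\[
8g-8+\sum_j\big(\lfloor2d_j\rfloor+4\big)\ .
\]
Under our assumptions this degree is at least $g$, so such a $Q$ exists by Riemann-Roch. Let $n_j$ be its pole order at $p_j$, and compute in the coordinate $\zeta=\zeta_j$.

If $n_j<2d_j+4$, we take $\sigma_j=0$. Then $\Delta u_0=0$ near $p_j$. The density $|q|e^{-2\re u_0}$ is comparable to $|\zeta|^{2d_j+2-n_j}$, which is integrable.

If $n_j=2d_j+4$, we take $\sigma_j=1$. Then both sides of \eqref{eqn:sub} are comparable to $|\zeta|^{-2}(\log|\zeta|)^{-2}$, which is again integrable.

So the construction above applies. By Lemma \ref{lemma:curv}, the resulting surface is non-flat and has finite total curvature. By \eqref{eqn:limits}, its ends have the required types.
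\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
By Riemann-Roch, we can choose $Q$ with a pole of order greater than $2d_1+4$ at $p_1$. Take a real $u_0$ as in \eqref{eqn:model} with all $\sigma_j=\tau_j=0$. Then $\Delta u_0$ has compact support, so the construction applies, and \eqref{eqn:L1} shows that $K$ is integrable. Its integral is given by \eqref{eqn:stokes} and \eqref{eqn:limits}. If $K^\perp$ were integrable too, the pole at $p_1$ would contradict Theorem \ref{thm:gb}.
\end{proof}

\section{The Fixed Point Argument}\label{sec:fixed}

In this section, we prove Proposition \ref{prop:approx}, postponing two estimates to the following sections. We have to solve \eqref{eqn:liouville} and, at the same time, make the solution of \eqref{eqn:frame} single valued.

We first set up the geometry. For $n\ge1$ let $M_n=M(2^{-n})$, put $M_0=\emptyset$, and let $\Lambda_n$ be the closure of $M_n-M_{n-1}$. Choose a base point and a standard system of smooth simple loops through it, outside the disks $|\zeta_j|\le1$. Thus the loops generate $\pi_1(M)$, they meet only at the base point, and the complement of their union consists of one annulus for each end. In the $j$th annulus, add a smooth embedded ray from the base point that first meets $|\zeta_j|\le1$ at $\zeta_j=1$ and then follows the positive real axis to $p_j$. We can assume that all these curves avoid $Z$.

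Their union is a locally finite graph $\Gamma$. Its vertices are the base point and the points $\zeta_j=r_l$. Its edges are regular curves $\gamma:[0,1]\to M$.

Next we need an approximate inverse of $\Delta$ that does not spread supports. Take a locally finite cover of $M$ by relatively compact coordinate disks $O_i$, $i\ge1$, for $z$. Let $\lambda_i\in C_c^\infty(O_i)$ be a partition of unity. Choose $\chi_i\in C_c^\infty(O_i)$ equal to $1$ near the support of $\lambda_i$, and such that the support of $d\chi_i$ misses $Z$. For a locally bounded function $f$, let $T_if$ be the Newtonian potential of $\lambda_if$ in the coordinate $z$. We write $\|T_if\|$ for its $C^1$ norm on $\overline{O_i}$. Put
\[
Gf=\sum_i\chi_iT_if\ ,\qquad Rf=\sum_i\big(2\nabla\chi_i\cdot\nabla T_if+(\Delta\chi_i)T_if\big)\ .
\]
Then $Gf$ is $C^1$, $Rf$ is continuous, and in the sense of distributions
\begin{equation}\label{eqn:parametrix}
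\Delta Gf=f+Rf\ .
\end{equation}
Abbreviate $w=4|q|e^{-2\re u_0}$, so that \eqref{eqn:sub} reads $|\Delta u_0|\le w/4$.

\begin{lemma}\label{lemma:C}
If a bounded sequence in $L^\infty(O_i)$ converges weakly in $L^2$, then its image under $T_i$ converges in $C^1(\overline{O_i})$. For every continuous $\epsilon:M\to(0,\frac1{100}]$ there are $\delta_i>0$ such that all $f$ in
\[
\cC=\big\{f\in L^2_{\mathrm{loc}}(M,\C):\ |f|\le2w,\ \ \|T_if\|\le\delta_i\text{ for all }i\big\}
\]
satisfy $|Gf|+|\nabla Gf|\le\epsilon$ and $|Rf|\le\epsilon w$. In the weak topology, $\cC$ is nonempty, convex, compact and metrizable. The maps $G:\cC\to C^1_{\mathrm{loc}}$ and $R:\cC\to C^0_{\mathrm{loc}}$ are continuous.
\end{lemma}

\begin{proof}
The potentials of a bounded sequence are bounded in $C^{1,1/2}$. They converge pointwise, because the kernel is square integrable. So the first claim follows from Arzel\`a-Ascoli.

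As $w$ is positive on the compact support of $d\chi_i$, we can choose $\delta_i$ so that the $i$th terms contribute at most $2^{-i}\epsilon$ and $2^{-i}\epsilon w$ to the two bounds. The set $\{|f|\le2w\}$ is weakly compact and metrizable. By the first claim, $\cC$ is closed in it, and $G$ and $R$ are continuous. Clearly $\cC$ is convex and contains $0$.
\end{proof}

For $f\in\cC$ and a continuous function $H$, define
\[
u_f=u_0+Gf\ ,\qquad\Theta(f,H)=4q\,e^{2i\im H-2u_f}\ ,\qquad\Phi(f,H)=\Theta(f,H)-\Delta u_0-Rf\ .
\]
By \eqref{eqn:parametrix}, $u_f$ solves \eqref{eqn:liouville} if $f=\Phi(f,H)$. Whatever $H$ is, we have
\begin{equation}\label{eqn:2w}
|\Phi(f,H)|\le\Big(e^{1/50}+\frac14+\frac1{100}\Big)w\le2w\ .
\end{equation}

Along an edge $\gamma$, the system \eqref{eqn:frame} is an ordinary differential equation. It makes sense for any $C^1$ function $u$ and any continuous $H$. Let $E_\gamma(u,H)$ be the value at $\gamma(1)$ of the solution $(U,x)$ that starts at $(I,0)$. We use a fixed chart to identify a neighborhood of $(I,0)$ in $\SL\times\R^4_1$ with a neighborhood of $0$ in $\R^{10}$.

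The two estimates describe how to choose $H$ on $\Gamma$ and away from $\Gamma$.

\begin{lemma}[Period estimate]\label{lemma:period}
For each edge $\gamma$ there are a closed ball $B_\gamma=\{|y|\le\rho_\gamma\}\subset\R^{10}$, a number $e_\gamma>0$, and a continuous family $\eta_{\gamma,y}$, $y\in B_\gamma$, of continuous functions on $\gamma$ that vanish at its end points, with the following property. If $|u-u_0|+|\nabla(u-u_0)|\le e_\gamma$ and $|H-\eta_{\gamma,y}|\le e_\gamma$ along $\gamma$, then
\[
|E_\gamma(u,H)-y|\le\rho_\gamma\ .
\]
\end{lemma}

\begin{lemma}[Phase estimate]\label{lemma:phase}
Let $\epsilon$ and $\cC$ be as in Lemma \ref{lemma:C}, and let $n\ge1$. There are finitely many disjoint closed squares $S$ in the interior of $\Lambda_n-\Gamma$, called tiles, continuous functions $h_S:\cC\to\C$, and a number $e_n>0$, with the following property. If $f\in\cC$ and $|H-h_S(f)|\le e_n$ on each of these tiles, then
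\begin{equation}\label{eqn:phase1}
\big\|T_i\big(\one_{\Lambda_n}\Phi(f,H)\big)\big\|\le2^{-n}\delta_i\qquad\text{for all }i\ .
\end{equation}
If $u_0$ is real and $\max_{\Lambda_n}\epsilon$ is below a positive threshold depending only on $n$, $q$ and $u_0$, we can also require
\begin{equation}\label{eqn:phase2}
\int_{\Lambda_n}|\re\Theta(f,H)-\Delta u_0|\,d\mu\le2^{-n}\ .
\end{equation}
\end{lemma}

We make our choices in this order. First we apply Lemma \ref{lemma:period} to every edge. Then we choose $\epsilon\le\min(\epsilon_0,\frac1{100})$ with $\epsilon\le e_\gamma$ on each edge $\gamma$ and, if $u_0$ is real, below the threshold on each $\Lambda_n$. This is possible by local finiteness. Then we fix $\cC$ and apply Lemma \ref{lemma:phase} for every $n$. Decreasing the $e_n$, we can assume that $e_{n+1}\le e_n$, and that $e_n\le e_\gamma$ whenever $\gamma$ meets $\Lambda_n$.

The set $B=\prod_\gamma B_\gamma$ is compact, convex and metrizable. For $y=(y_\gamma)\in B$, the functions $\eta_{\gamma,y_\gamma}$ combine to a continuous function $\eta_y$ on $\Gamma$.

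\begin{lemma}\label{lemma:runge}
There are holomorphic functions $H_{f,y}$ on $M$, depending continuously on $(f,y)\in\cC\times B$ for locally uniform convergence, such that for every $n$
\[
|H_{f,y}-\eta_y|\le e_n\ \text{ on }\Gamma\cap\Lambda_n\ ,\qquad|H_{f,y}-h_S(f)|\le e_n\ \text{ on each tile }S\subset\Lambda_n\ .
\]
\end{lemma}

\begin{proof}
We use Bishop's form of Mergelyan's theorem \cite{bi}: if $L\subset M$ is compact and $M-L$ has no relatively compact component, then every continuous function on $L$ that is holomorphic in the interior is a uniform limit of holomorphic functions on $M$. A continuous family of such functions, with compact parameter space, is approximated by a continuous family. To see this, approximate at finitely many parameters and combine the results by a partition of unity.

Let $L_n$ be the union of $M_{n-1}$, $\Gamma\cap\Lambda_n$ and the tiles in $\Lambda_n$. Each component of $M-L_n$ is an annular end from which a slit and finitely many disjoint squares have been removed. So the theorem applies to $L_n$. Put $e_n'=2^{-n-2}e_{n+1}$.

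We define $H_n$ inductively as an approximation, within $e_n'$, of the following function on $L_n$. On $M_{n-1}$ it is $H_{n-1}$. On a tile $S\subset\Lambda_n$ it is $h_S(f)$. On $\Gamma\cap\Lambda_n$ it is $\eta_y$, with a correction if $n\ge2$. In that case $\Gamma\cap\Lambda_n$ consists of $k$ radial segments. On each of them we add the affine function that equals $H_{n-1}-\eta_y$ at the end point on $\partial M_{n-1}$ and vanishes at the other end point. By induction, this correction is at most $e'_{n-1}$ in modulus.

The $H_n$ converge locally uniformly on $M$, uniformly in $(f,y)$. On $\Gamma\cap\Lambda_n$ and on the tiles in $\Lambda_n$, the error of the limit is at most $\sum_{m\ge\max(1,n-1)}e_m'\le e_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
Consider the map
\[
(f,y)\longmapsto\Big(\Phi(f,H_{f,y}),\ \big(y_\gamma-E_\gamma(u_f,H_{f,y})\big)_\gamma\Big)\ .
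\]
Its first component lies in $\cC$, by \eqref{eqn:2w} and by summing \eqref{eqn:phase1} over $n$. Its second component lies in $B$, by Lemma \ref{lemma:period}. It is continuous by Lemmas \ref{lemma:C} and \ref{lemma:runge}. A continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point, by the Schauder-Tychonoff theorem. Let $(f,y)$ be one, and put $u=u_f$ and $H=H_{f,y}$.

Then $u$ is a $C^1$ solution of \eqref{eqn:liouville} in the sense of distributions, so it is smooth by elliptic regularity. It satisfies the required bound because $\epsilon\le\epsilon_0$. If $u_0$ is real, summing \eqref{eqn:phase2} gives \eqref{eqn:L1}.

By Lemma \ref{lemma:frame}, we can solve \eqref{eqn:frame} on the universal cover with $(U,x)=(I,0)$ at a lift of the base point. The fixed point equation says that $E_\gamma(u,H)=(I,0)$ for every edge. Hence $(U,x)=(I,0)$ at all lifts of all vertices. By uniqueness, the solution is invariant under deck transformations and descends to $M$. At every vertex we have $x=0$, $\phi=\infty$ and $\psi=0$.
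\end{proof}

\section{Period Estimate}\label{sec:period}

In this section, we prove Lemma \ref{lemma:period}. For $u=u_0$ and $H=\eta$, the system \eqref{eqn:frame} along $\gamma$ has the form
\begin{equation}\label{eqn:control}
U'=U\begin{pmatrix}\beta_0&\beta_2e^{-\bar\eta}\\\beta_1e^{\eta}&-\beta_0\end{pmatrix}\ ,\qquad x'=UYU^*\ .
\end{equation}
Here $\beta_0,\beta_1,\beta_2$ and $Y$ are continuous on $[0,1]$. The functions $\beta_1$ and $\beta_2$ have no zeros since $\gamma$ avoids $Z$, and $Y$ is spacelike everywhere.

If $|\re\eta|$ is very large on a very short interval, then $U$ is multiplied by a nearly triangular matrix while $x$ hardly moves. Such jumps will let us turn the pieces of the curve $x$ freely. We need two elementary facts. Let
\[
N_-(\xi)=\begin{pmatrix}1&0\\\xi&1\end{pmatrix}\ ,\qquad N_+(\xi)=\begin{pmatrix}1&\xi\\0&1\end{pmatrix}\ .
\]

\begin{lemma}\label{lemma:factor}
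Near any given element of $\SL$, we can write $g$ as a product of six matrices $N_\pm(\xi)$, with fixed signs, whose entries $\xi$ are nonzero and depend continuously on $g$.
\end{lemma}

\begin{proof}
On the dense open set $\mathcal O=\{g_{12}\ne0,\ g_{11}\ne1,\ g_{22}\ne1\}$ we have
\[
g=N_-\Big(\frac{g_{22}-1}{g_{12}}\Big)\,N_+(g_{12})\,N_-\Big(\frac{g_{11}-1}{g_{12}}\Big)\ .
\]
Given $g_0$, choose $g_1\in\mathcal O$ with $g_0g_1^{-1}\in\mathcal O$, and factor both terms of $g=(gg_1^{-1})g_1$.
\end{proof}

\begin{lemma}\label{lemma:polygon}
Let $l_1,\dots,l_n>0$ with $n\ge3$. For $X$ near $0\in\R^4_1$ there are spacelike vectors $v_i(X)$ of length $l_i$, depending continuously on $X$, with $\sum_iv_i(X)=X$.
\end{lemma}

\begin{proof}
Let $v_3,\dots,v_n$ be positive multiples of one spacelike vector, of the given lengths. Let $v=-(v_3+\dots+v_n)$ have length $l$, and put $s=(l^2+l_1^2-l_2^2)/(2l^2)$. Since $v^\perp$ is Lorentzian, it contains a vector $e\ne0$ with $\langle e,e\rangle=l_1^2-s^2l^2$. Then
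\[
v_1=sv+e\ ,\qquad v_2=(1-s)v-e
\]
are spacelike of lengths $l_1$ and $l_2$, and $\sum v_i=0$. They are linearly independent, so $v_1^\perp+v_2^\perp=\R^4_1$. Thus the sum is a submersion on the product of the two quadrics at $(v_1,v_2)$, and has a local section.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:period}]
Take a subdivision $0=s_0<\dots<s_n=1$ with $n\ge3$. On $[s_{i-1},s_i]$, let $V_i$ solve the first equation of \eqref{eqn:control} with $\eta=0$ and $V_i(s_{i-1})=I$. Put
\[
Y_i=\int_{s_{i-1}}^{s_i}V_iYV_i^*\,ds\ .
\]
For a fine subdivision, $Y_i/(s_i-s_{i-1})$ is uniformly close to $Y(s_i)$, so every $Y_i$ is spacelike. We fix such a subdivision.

Write $y=(g,X)$ for a point near $(I,0)$. The orbit maps of $\SL$ are submersions and have local sections. So Lemma \ref{lemma:polygon} provides continuous $g_1(y),\dots,g_n(y)\in\SL$ with
\[
\sum_{i=1}^ng_i(y)\,Y_i\,g_i(y)^*=X\ .
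\]
Put $g_{n+1}(y)=g$. Consider the discontinuous path that starts at $I$, equals $g_iV_i$ on $(s_{i-1},s_i)$, and ends at $g_{n+1}$. Integrating $x'=UYU^*$ along it gives the end point $y$ exactly. At $s_i$ this path is multiplied on the right by
\[
J_0=g_1\ ,\qquad J_i=\big(g_iV_i(s_i)\big)^{-1}g_{i+1}\quad(1\le i\le n)\ .
\]
Choose $\rho_\gamma$ so small that the ball $|y|\le2\rho_\gamma$ lies in our chart and that Lemma \ref{lemma:factor} factors every $J_i(y)$ continuously on $B_\gamma$.

We now realize each factor by a value of $\eta$. For small $\delta>0$, take six consecutive intervals of length $\delta$ next to each $s_i$, one for each factor of $J_i$. On the interval of a factor $N_-(\xi)$ or $N_+(\xi)$, let $\eta$ be the constant determined by
\[
e^{\eta}=\frac{\xi}{\delta\,\beta_1(s_i)}\qquad\text{or}\qquad e^{-\bar\eta}=\frac{\xi}{\delta\,\beta_2(s_i)}\ ,
\]
respectively. As $\xi\ne0$ and $B_\gamma$ is a ball, the logarithms can be chosen continuously in $y$. Elsewhere put $\eta=0$.

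On each of these intervals, $\delta$ times the coefficient matrix in \eqref{eqn:control} tends to $N_\pm(\xi)-I$ as $\delta\to0$. Hence $U$ stays bounded there and is multiplied by $N_\pm(\xi)+o(1)$, while $x$ changes by $O(\delta)$. So the end point tends to $y$, uniformly on $B_\gamma$. Fix $\delta$ so that the error is at most $\rho_\gamma/4$.

The end point depends continuously on the coefficients in the $L^1$ norm, uniformly on bounded sets. Multiply the step function $\eta$ by a continuous cutoff with values in $[0,1]$ that is independent of $y$, vanishes at the end points of all the short intervals, and equals $1$ off a set of very small measure. This gives continuous functions $\eta_{\gamma,y}$, vanishing at $0$ and $1$, with error at most $\rho_\gamma/2$. They form a compact family, so the same continuous dependence yields $e_\gamma$.
\end{proof}

\section{Phase Estimate}\label{sec:phase}

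It remains to prove Lemma \ref{lemma:phase}. We start by writing a small complex number as an average of four phases.

\begin{lemma}\label{lemma:four}
There are continuous real functions $\vartheta_1,\dots,\vartheta_4$ on the disk $|\alpha|\le\frac13$ with
\[
\frac14\sum_{l=1}^4e^{i\vartheta_l(\alpha)}=\alpha\ ,
\]
and such that $\cos\vartheta_l(\alpha)=\alpha$ for all $l$ when $\alpha$ is real.
\end{lemma}

\begin{proof}
Put
\[
\alpha_\pm=\alpha\pm i\Big(\sqrt{1-(\re\alpha)^2}-|\im\alpha|\Big)\ .
\]
Then $|\alpha_\pm|\le1$, with equality for real $\alpha$. Since $\sqrt8/3>2/3$, the point $\alpha_+$ lies in the open upper half plane and $\alpha_-$ in the lower one. So both have continuous arguments. The four angles are $\arg\alpha_+\pm\arccos|\alpha_+|$ and $\arg\alpha_-\pm\arccos|\alpha_-|$.
\end{proof}

For $f\in\cC$, define
\[
w_f=4|q|e^{-2\re u_f}=|\Theta(f,H)|\ ,\qquad\alpha_f=\frac{\Delta u_0+Rf}{w_f}\quad\text{on }M-Z\ .
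\]
By \eqref{eqn:sub} and Lemma \ref{lemma:C}, $|\alpha_f|\le(\frac14+\frac1{100})e^{1/50}<\frac13$. We want $\Theta(f,H)$ to alternate between the four functions
\[
\Theta_{f,l}=w_f\,e^{i\vartheta_l(\alpha_f)}\ ,
\]
whose average is $\Delta u_0+Rf$.

The tiles are constructed as follows. Let $\Omega$ be the interior of $\Lambda_n$ with $\Gamma$ and $Z$ removed. It has full measure in $\Lambda_n$. For $m\ge2$, a \emph{cell} of level $m$ is a compact subset of $\Omega$ that $z$ maps homeomorphically onto a closed square of the grid $\frac1m(\Z+i\Z)$. Distinct cells have disjoint interiors, so there are finitely many. Every point of $\Omega$ lies in a cell for all large $m$.

Cut each cell into four equal squares, label them $1,\dots,4$, and shrink each about its center by the factor $1-\frac1m$. These are the tiles of level $m$. Let $D_l^m$ be the union of those with label $l$. It fills the fraction $\frac14(1-\frac1m)^2$ of each cell. Hence, as $m\to\infty$,
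\begin{equation}\label{eqn:tiles}
\mu\Big(\Lambda_n-\bigcup_lD_l^m\Big)\to0\ ,\qquad\one_{D_l^m}\to\frac14\quad\text{weakly in }L^2(\Lambda_n)\ .
\end{equation}

For a tile $S$ with center $o$ and label $l$, fix a value of $\arg q(o)$ and put
\[
h_S(f)=\frac i2\Big(\vartheta_l(\alpha_f(o))-\arg q(o)+2\im u_f(o)\Big)\ .
\]
This is continuous in $f$ by Lemma \ref{lemma:C}. It is chosen so that $\Theta(f,H)=\Theta_{f,l}$ at $o$ if $H(o)=h_S(f)$.

We also need to specify the threshold. Suppose $u_0$ is real. Then $\alpha_0=\Delta u_0/w$ is real, and so $\re\Theta_{0,l}=\Delta u_0$ for all $l$. For $f\in\cC$ we have $|\alpha_f-\alpha_0|\le C\epsilon$ and $|w_f-w|\le C\epsilon w$ with an absolute constant $C$. The $\vartheta_l$ are uniformly continuous. So if $\max_{\Lambda_n}\epsilon$ is small enough, depending only on $\int_{\Lambda_n}w\,d\mu$ and $n$, then
\begin{equation}\label{eqn:threshold}
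\int_{\Lambda_n}\max_l|\re\Theta_{f,l}-\Delta u_0|\,d\mu\le2^{-n-1}\qquad\text{for all }f\in\cC\ .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lemma:phase}]
We claim that the tiles of level $m$ and $e_n=1/m$ work for all large $m$. If not, there is a sequence of levels $m\to\infty$ with functions $f_m\in\cC$ and $H_m$ such that $|H_m-h_S(f_m)|\le1/m$ on the tiles of level $m$, while the conclusion fails. Passing to a subsequence, we can assume $f_m\to f$ in $\cC$. Then $u_{f_m}\to u_f$ and $Rf_m\to Rf$ locally uniformly.

Consider the uniformly bounded functions
\[
\Xi_m=\Theta(f_m,H_m)-\sum_{l=1}^4\one_{D_l^m}\Theta_{f,l}\qquad\text{on }\Lambda_n\ .
\]
Fix a point of $\Omega$, and consider the levels at which it lies in a tile. The centers of these tiles converge to the point, and $q$ does not vanish there. By the choice of $h_S$, the values of $\Xi_m$ at the point tend to $0$ along these levels. Bounded convergence and the first part of \eqref{eqn:tiles} now give $\Xi_m\to0$ in $L^2(\Lambda_n)$.

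By the second part of \eqref{eqn:tiles}, $\Theta(f_m,H_m)$ converges weakly on $\Lambda_n$ to
\[
\frac14\sum_l\Theta_{f,l}=\Delta u_0+Rf\ .
\]
Thus $\one_{\Lambda_n}\Phi(f_m,H_m)$ is bounded and converges weakly to $0$. By Lemma \ref{lemma:C}, its image under each $T_i$ tends to $0$ in $C^1$. Only finitely many $O_i$ meet $\Lambda_n$, so \eqref{eqn:phase1} holds for large $m$.

In the real case, the convergence $\Xi_m\to0$ together with \eqref{eqn:tiles} and \eqref{eqn:threshold} gives
\[
\limsup_{m\to\infty}\int_{\Lambda_n}|\re\Theta(f_m,H_m)-\Delta u_0|\,d\mu\le2^{-n-1}\ .
\]
So \eqref{eqn:phase2} holds for large $m$ as well, which is a contradiction.
\end{proof}

With this, Proposition \ref{prop:approx} is established, and so are Theorems \ref{thm:main} and \ref{thm:normal}.

\end{document}
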